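\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{L}}
\newcommand{\PSU}{\mathrm{U}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The structure of finite groups with perfect commuting graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the non-abelian composition factors of finite groups with perfect commuting graphs are precisely $\PSL_2(q)$, $\Sz(q)$, $\PSL_3(4)$ and $\Alt_7$. Such a group has at most two non-abelian composition factors, and its soluble radical has Fitting height at most $4$. Both bounds are attained.
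\end{abstract}

\maketitle

\section{Introduction}

The vertices of the \emph{commuting graph} $\Gamma(G)$ of a finite group $G$ are the non-central elements of $G$, and two of them are adjacent if they commute. A graph is \emph{perfect} if each of its induced subgraphs has chromatic number equal to its clique number. We shall call $G$ \emph{$\Gamma$-perfect} if $\Gamma(G)$ is perfect. Cameron has asked which groups have this property; see \cite[Question 14]{cameron}.

Britnell and Gill \cite{bg} settled the question for quasisimple groups, and used their answer to describe the components of a $\Gamma$-perfect group. These results say nothing about a group without components, and in particular nothing about soluble groups. The difficulty in going further is that $\Gamma$-perfection passes to subgroups but not to quotients. In this paper we overcome that difficulty, and obtain sharp structure theorems for all $\Gamma$-perfect groups.

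\begin{thm}\label{t: factors}
\begin{enumerate}
\item A non-abelian simple group is a composition factor of some $\Gamma$-perfect group if and only if it is one of
\[
\PSL_2(q)\ \ (q\ge 4),\qquad \Sz(2^{2a+1})\ \ (a\ge 1),\qquad \PSL_3(4),\qquad \Alt_7.
\]
\item A $\Gamma$-perfect group has at most two non-abelian composition factors, counted with multiplicity. This bound is attained.
\end{enumerate}
\end{thm}

\begin{thm}\label{t: soluble}
A soluble $\Gamma$-perfect group has Fitting height at most $4$. This bound is attained.
\end{thm}

Together these give the following description.

\begin{cor}\label{c: structure}
Every $\Gamma$-perfect group $G$ has characteristic subgroups
\[
1=F_0\le F_1\le F_2\le F_3\le F_4\le E\le G
\]
such that each $F_i/F_{i-1}$ is nilpotent, $E/F_4$ is a direct product of at most two of the groups in Theorem~\ref{t: factors}(i), and $G/E$ embeds in the outer automorphism group of $E/F_4$.
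\end{cor}

Our last result shows how badly $\Gamma$-perfection behaves under quotients, and explains why the nilpotent factors in the corollary are left unspecified.

\begin{prop}\label{p: universal}
Let $H$ be a group whose elements all have prime power order, and let $H$ act on a finite abelian group $M$. Then $M\rtimes H$ is a quotient of a $\Gamma$-perfect group. In particular every $p$-group is a quotient of a $\Gamma$-perfect group, and there is no bound on the derived length in Theorem~\ref{t: soluble}.
\end{prop}

\subsection{Relation to the literature}

The closest earlier work is \cite{bg}. It is shown there that a $\Gamma$-perfect group has at most two components, and that the $\Gamma$-perfect quasisimple groups are certain covers of the groups in Theorem~\ref{t: factors}(i). Theorem~\ref{t: factors} replaces components by arbitrary composition factors. This is a real extension: we shall see in \S\ref{s: examples} that $\PSL_3(4)$, $\Sz(8)$, $\Sz(32)$ and all the groups $\PSL_2(q)$ occur in $\Gamma$-perfect groups that have no component.

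Smaller classes have been studied in more detail. Groups in which every non-central element has abelian centralizer are $\Gamma$-perfect, and they were described by Schmidt \cite{schmidt}. Arvind, Cameron, Ma and Maslova \cite{acmm} prove a structure theorem for groups whose commuting graph is a cograph or is chordal, and they find the simple groups whose commuting graph is a cograph. Cographs and chordal graphs are perfect, so our theorems apply to both classes. We know of no earlier bound on the Fitting height of a soluble $\Gamma$-perfect group. The groups $H$ in Proposition~\ref{p: universal} were first studied by Higman \cite{higman}.

\subsection{Structure and methods}

A cycle in the commuting graph of a quotient need not lift. However, commuting subgroups of coprime orders do lift, and we build odd cycles from such lifts together with their fixed points on a normal subgroup. The basic constructions are in \S\ref{s: background}. The cycles in Lemmas~\ref{l: products}(ii) and \ref{l: fixed} are abstract forms of cycles found in \cite{bg} in $\mathrm{Sp}_4(q)$ and $\SL_3(q)$.

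We prove Theorem~\ref{t: factors}(i) in \S\ref{s: factors}, using the classification of finite simple groups. The bounds in Theorems~\ref{t: factors}(ii) and \ref{t: soluble} are proved in \S\ref{s: number} and \S\ref{s: soluble}; the latter section is independent of the classification. In \S\ref{s: examples} we show that the bounds are attained, and prove Proposition~\ref{p: universal}.

All groups are finite, and simple groups are non-abelian.

\section{Background}\label{s: background}

\subsection{Graphs}

By a \emph{hole} we mean an induced cycle of odd length at least $5$. A perfect graph has no holes. To exhibit a hole in $\Gamma(G)$ it suffices to list elements cyclically so that two terms commute exactly when they are consecutive, since they are then automatically distinct and non-central.

A vertex is \emph{simplicial} if its neighbours form a clique. Adding a simplicial vertex to a perfect graph leaves it perfect. In particular, a graph is perfect if each of its non-empty induced subgraphs has a simplicial vertex.

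\subsection{Simple groups}

We use the notation of \cite{atlas}. Facts about subgroups and Schur multipliers of simple groups are taken from \cite{atlas}, \cite{gls} and, for ${}^2G_2(q)$, \cite{kleidman}. We need the following part of the main result of \cite{bg}.

\begin{thm*}[Britnell and Gill {\cite[Theorem 1]{bg}}]
A simple group is isomorphic to $G/Z(G)$ for some $\Gamma$-perfect quasisimple group $G$ if and only if it is listed in Theorem~\ref{t: factors}(i).
\end{thm*}

By Dickson's theorem, a simple subgroup of $\GL_2(k)$, for a finite field $k$, is isomorphic to some $\SL_2(2^a)$, and $k$ then has characteristic $2$.

\subsection{Group actions}

We use the three subgroups lemma and the standard facts on coprime action \cite[Chapter 8]{ks} freely. These include Thompson's \emph{$P\times Q$ lemma}: if a $p$-element $h$ and a $p'$-element $y$ commute and act on a $p$-group $P$, and $y$ centralizes $C_P(h)$, then $y$ centralizes $P$. Two subgroups are \emph{incomparable} if neither contains the other.

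\begin{lem}\label{l: lift}
Let $N\trianglelefteq G$, let $x\in G/N$ be an $r$-element for a prime $r$, and let $Y\le G/N$ be an $r'$-subgroup centralizing $x$. Then $G$ has an $r$-element $\tilde x$ mapping to $x$, and an $r'$-subgroup $\tilde Y$ which maps onto $Y$ and centralizes $\tilde x$.
\end{lem}
\begin{proof}
Let $X$ be the preimage of $\gen x\times Y$, and let $T$ be a Sylow $r$-subgroup of $X$. By the Frattini argument $N_X(T)$ covers $X/N$. A complement $\tilde Y$ to $T$ in $N_X(T)$ maps onto $Y$ and centralizes $T/(T\cap N)$. Hence $C_T(\tilde Y)$ covers $\gen x$.
\end{proof}

Let an elementary abelian $s$-group $A$ act on a vector space $V$ of characteristic $p\ne s$. A \emph{kernel} of $A$ on $V$ is a subgroup $B$ of index $s$ with $C_V(B)\ne C_V(A)$. The space $V$ is the direct sum of $C_V(A)$ and the subspaces $[C_V(B),A]$. So the fixed spaces of distinct kernels are incomparable, and if $A$ is faithful then the number of kernels is at least the rank of $A$.

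\begin{lem}\label{l: kernels}
If $B_1,B_2,B_3$ are distinct kernels of $A$, then $A$ has a subgroup $A_0$ of order $s^2$ for which the $A_0\cap B_i$ are three distinct kernels.
\end{lem}
\begin{proof}
Let $B_i=\ker\chi_i$ for linear functionals $\chi_i$. Take for $A_0$ a complement to $B_1\cap B_2$. If the $\chi_i$ are independent, choose it inside $\ker(\chi_1+\chi_2+\chi_3)$.
\end{proof}

\subsection{Basic lemmas}

Throughout this subsection $G$ is $\Gamma$-perfect. The first part of the next lemma is from \cite[\S4]{bg}.

\begin{lem}\label{l: products}
\begin{enumerate}
\item There are no three non-abelian subgroups of $G$ which centralize one another.
\item Let $D,E\le G$ centralize each other, and let $d,d'\in D$ and $e,e'\in E$. If $de$ commutes with $d'e'$, then $[d,d']=[e,e']=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Non-commuting pairs $(a,a')$, $(b,b')$, $(c,c')$ from the three subgroups would give the hole $bc,\ a',\ b',\ ac',\ ab$.

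(ii) We have $[d,d'][e,e']=1$. If these commutators are non-trivial then $de,\ d'e',\ d',\ ee',\ d$ is a hole.
\end{proof}

\begin{lem}\label{l: fixed}
Let $W$ be an abelian subgroup of $G$.
\begin{enumerate}
\item Let $x,y_1,y_2\in N_G(W)$, where $x$ commutes with $y_1$ and $y_2$, and $[y_1,y_2]\neq1$. If $C_W(y_1)$ and $C_W(y_2)$ are incomparable, then $x$ centralizes one of them.
\item No three pairwise commuting elements of $N_G(W)$ have pairwise incomparable centralizers in $W$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose not. A group is not a union of two proper subgroups, so some $v\in C_W(y_1)$ commutes with neither $x$ nor $y_2$. Similarly some $w\in C_W(y_2)$ commutes with neither $x$ nor $y_1$. Then $x,y_1,v,w,y_2$ is a hole.

(ii) Given three such elements $a,b,c$, choose $w\in C_W(a)\setminus C_W(b)$. Then $a,b,cw$ contradict (i).
\end{proof}

\begin{lem}\label{l: mixed}
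Let a $p$-element $h$ and a $p'$-element $y$ of $G$ commute, and let both normalize an abelian $p$-subgroup $W$. If $h$ does not centralize $[W,y]$, then $h$ centralizes $C_G(W)\cap C_G(y)$, and in particular $C_W(y)$.
\end{lem}
\begin{proof}
Choose $u\in[W,y]$ with $[u,h]\ne1$ and $[u,h,h]=1$. No non-trivial element of $[W,y]$ commutes with $y$, and it follows that $y,h,h^u,y^u$ is an induced path. An element of $C_G(W)\cap C_G(y)$ not commuting with $h$ would complete this path to a hole.
\end{proof}

\begin{lem}\label{l: quotient}
Let $W$ be an abelian normal $p$-subgroup of $G$, let $V$ be an elementary abelian $G$-invariant quotient of $W$, and let $N\trianglelefteq G$ act trivially on $V$. Let $x\in G/N$ be an $r$-element, and let $A\le G/N$ be an $s$-subgroup centralizing $x$, where $s\ne r$.
\begin{enumerate}
\item Suppose that $s\ne p$, and that $A\cong C_s\times C_s$ has at least three kernels on $V$. Then $x$ centralizes $C_V(B)$ for all but at most one of the kernels $B$.
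\item Suppose that $V=W$. If two non-commuting elements of $A$ have incomparable fixed spaces on $V$, then $x$ centralizes one of these spaces.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{l: lift} there is a lift $\tilde x$ of $x$ centralizing an $s$-subgroup $\tilde A$ that maps onto $A$. Part (ii) now follows from Lemma~\ref{l: fixed}(i).

For (i), suppose that two kernels are exceptions, and lift their generators to $y_1,y_2\in\tilde A$. For each $y\in\tilde A$ the group $C_W(y)$ covers $C_V(y)$. So $y_1$ and $y_2$ commute, by Lemma~\ref{l: fixed}(i). But $\gen{y_1,y_2}$ also contains a lift of a generator of a third kernel, contrary to Lemma~\ref{l: fixed}(ii).
\end{proof}

\begin{lem}\label{l: forms}
Let $W\le G$ be a non-abelian $p$-group with $\Phi(W)\le Z(W)$. Let $K$ act on $W$ and centralize $W'$, and suppose that $V=W/Z(W)$ is a completely reducible $\F_pK$-module. Then each irreducible submodule $A$ of $V$ has dimension at most $2$ over $\End_K(A)$. Up to isomorphism and duality there are at most two such submodules.
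\end{lem}
\begin{proof}
Commutation gives a non-degenerate $K$-invariant alternating map $c:V\times V\to W'$. Irreducible submodules are orthogonal unless they are dual to each other. So each class of irreducible submodules, under isomorphism and duality, generates a subspace with non-abelian preimage, and these preimages centralize one another. The last assertion follows from Lemma~\ref{l: products}(i).

Suppose that $A$ has dimension at least $3$ over $k=\End_K(A)$. Choose an irreducible submodule $B$ not orthogonal to $A$; then $B\cong A^*$. We may assume either that $B=A$, or that $c$ is trivial on both $A\times A$ and $B\times B$. By Schur's lemma the invariant forms $A\times B\to\F_p$ make up a $1$-dimensional $k$-space. So, giving $B$ the $k$-structure of $A^*$, we have $c(a,b)=\varphi(f(a,b))$ for a non-degenerate $k$-bilinear form $f:A\times B\to k$ and a non-trivial homomorphism $\varphi:k\to W'$.

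Fix $\mu\in k$ with $\varphi(\mu)\ne1$. We claim that there are $a,a'\in A$ and $b,b'\in B$ such that $f(a,b)=\mu=-f(a',b')$, and such that $a,b$ are orthogonal to $a',b'$. If $B\ne A$, use dual bases. If $B=A$, then $f$ is a sesquilinear form on $A$. It is reflexive, because $f(a,b)=0$ exactly when $c$ is trivial on $ka\times kb$. So $A$ has a non-degenerate subspace of dimension $1$ or $2$; take $a,b$ in this subspace and $a',b'$ in its orthogonal complement. This proves the claim.

Lifting these vectors to $W$, we find that $aa'$ commutes with $bb'$ although $[a,b]\ne1$. This contradicts Lemma~\ref{l: products}(ii).
\end{proof}

\begin{lem}\label{l: dihedral}
Let $N$ be a nilpotent normal subgroup of $G$, and $W$ an abelian normal $2$-subgroup. Let $D\le G$ be such that $DN/N$ is dihedral of order $2m$, for an odd prime $m$, and acts faithfully on some chief factor of $G$ within $W$. Then $D$ contains two non-commuting $2$-elements with incomparable centralizers in $W$.
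\end{lem}
\begin{proof}
Let $P$ be a Sylow $m$-subgroup of $D$. By the Frattini argument some $2$-element $t\in D\setminus N$ normalizes $P$. Since $P\cap N$ centralizes $W$, the group $P$ induces on $W$ a group of order $m$, which is inverted by $t$. Now $t$ fixes some $v\ne1$ in $[W,P]$. For $y\in P\setminus N$ the element $t^y$ acts as $ty^2$, and so does not fix $v$. Thus $C_W(t)$ and $C_W(t^y)$ are distinct and of equal order. The elements $t$ and $t^y$ do not commute modulo $N$.
\end{proof}

\section{Composition factors}\label{s: factors}

In this section we prove Theorem~\ref{t: factors}(i). The listed groups all occur, by the theorem of Britnell and Gill. Suppose that some other simple group $S$ is a composition factor of a $\Gamma$-perfect group.

\subsection{Reduction to Frattini extensions}

Every simple section of $S$ is also a composition factor of a $\Gamma$-perfect group. We may therefore assume that $S$ is one of
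\begin{equation}\label{e: list}
\begin{gathered}
\PSL_3(q)\ (q\ne2,4),\quad \PSU_3(q)\ (q>2),\quad \PSp_4(q)\ (q>2),\quad {}^2G_2(q)\ (q>3),\\
\Alt_8,\quad \Mat_{11},\quad \Mat_{22},\quad \J_1,\quad \J_3.
\end{gathered}
\end{equation}
Indeed, the larger alternating groups contain $\Alt_8$. The remaining classical groups involve $\Alt_8$, or $\PSp_4(q)$ for some $q>2$. The groups ${}^2F_4(q)'$ contain $\PSL_3(3)$, and the remaining exceptional groups involve $G_2(2)'\cong\PSU_3(3)$. The sporadic groups $\J_2$, $\mathrm{He}$, $\mathrm{Ru}$ and $\mathrm{Th}$ contain $\PSU_3(3)$, $\PSp_4(4)$, $\Alt_8$ and $\PSL_3(3)$ respectively, and the other eighteen involve $\Mat_{11}$.

Let $G$ be a $\Gamma$-perfect group of least order with a quotient $G/N\cong S$. Then $N=\Phi(G)$. So $N$ is nilpotent, $G=G'$, and $G$ is the normal closure of any element outside $N$. By the theorem of Britnell and Gill, $N$ is not central. Hence the set
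\[
\pi=\{p : O_p(G)\not\le Z(G)\}
\]
is not empty.

\begin{lem}\label{l: module}
For each $p\in\pi$ there is an abelian normal $p$-subgroup $W$ of $G$ such that $V=W/(W\cap Z(G))$ is a faithful irreducible $\F_pS$-module.
\end{lem}
\begin{proof}
Let $W$ be minimal among the non-central normal $p$-subgroups of $G$. Then $V$ is a chief factor, so $N$ acts trivially on it. Since $G=G'$ we have $Z(G/Z(G))=1$, so $S$ acts faithfully. If $W$ is non-abelian, then $\Phi(W)\le Z(W)=W\cap Z(G)$, and Lemma~\ref{l: forms} embeds $S$ in some $\GL_2(k)$. This is impossible.
\end{proof}

When a prime $p\in\pi$ is under discussion, $W$ and $V$ will be as in this lemma.

\subsection{Four criteria}

Call an elementary abelian $s$-subgroup $A$ of $S$ \emph{rich} if it has rank at least $3$, or if it has rank $2$ and $N_S(A)$ preserves no set of exactly two subgroups of $A$ of order $s$. A rich subgroup has at least three kernels on any faithful $S$-module of characteristic different from $s$.

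\begin{lem}\label{l: criteria}
\begin{enumerate}
\item If $S$ has a rich $s$-subgroup, and $s$ does not divide the order of the Schur multiplier of $S$, then $s\in\pi$.
\item If $S$ contains $\SL_2(\ell)$ for an odd prime $\ell$, then $\ell\notin\pi$.
\item If $S$ contains $C_r\times D_{2m}$ for distinct odd primes $r$ and $m$, then $2\notin\pi$.
\item Suppose that a four-subgroup $A$ of $S$ centralizes a subgroup $X$ of odd prime order, and that $N_S(X)\cap N_S(A)$ is transitive on the involutions of $A$. Then $\pi=\{2\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $s\notin\pi$. Then $G/O_{s'}(N)$ is a perfect central extension of $S$ by $O_s(G)$, so $O_s(G)=1$. The rich subgroup therefore lifts isomorphically to $G$. Take $p\in\pi$. By Lemma~\ref{l: kernels}, the lift contains three elements with pairwise incomparable fixed spaces on $V$. Their centralizers in $W$ are also pairwise incomparable, contrary to Lemma~\ref{l: fixed}(ii).

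(ii) Suppose that $\ell\in\pi$, and take $p=\ell$. Let $J\cong\SL_2(\ell)$ be the given subgroup, $z$ its involution, and $y\in J$ an element of order $\ell$. The $J$-conjugates of $y$ generate $J$, so $y$ acts non-trivially on $U=[V,z]$. By Lemma~\ref{l: lift} we can lift $z$ and $y$ to a $2$-element $\tilde z$ and an $\ell$-element $\tilde y$ which commute. By Lemma~\ref{l: mixed}, $\tilde y$ centralizes $C_{O_2(G)}(\tilde z)$. It therefore centralizes $O_2(G)$, by the $P\times Q$ lemma, and so $O_2(G)\le Z(G)$.

Now $T=O_2(G)\gen{\tilde z}$ is a Sylow $2$-subgroup of the preimage of $\gen z$. So $N_G(T)$ covers $J$, and its $\ell$-elements centralize $T$. Choose two such elements $y_1,y_2$ whose images generate $J$. Each has a non-zero fixed vector in $U$, and they have none in common. As $[W,\tilde z]\cong U$, the elements $\tilde z,y_1,y_2$ contradict Lemma~\ref{l: fixed}(i).

(iii) Suppose that $2\in\pi$, and take $p=2$. By Lemmas~\ref{l: lift} and \ref{l: dihedral}, there is an $r$-element $x\notin N$ commuting with two non-commuting $2$-elements whose centralizers in $W$ are incomparable. By the $P\times Q$ lemma, $x$ centralizes neither of these. This contradicts Lemma~\ref{l: fixed}(i).

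(iv) Suppose that $p\in\pi$ is odd. All three subgroups of order $2$ in $A$ are kernels on $V$. By Lemma~\ref{l: quotient}(i), $X$ centralizes $C_V(a)$ for some involution $a\in A$, and hence for all three. These spaces span $V$, a contradiction.
\end{proof}

\subsection{Groups other than $\Mat_{22}$}

Let $S$ be $\PSL_3(q)$, $\PSU_3(q)$ or $\PSp_4(q)$, where $q$ is a power of an odd prime $\ell$. The first two groups contain an extraspecial group of order $\ell^3$ and exponent $\ell$, whose subgroups of order $\ell^2$ are rich. The third contains an elementary abelian group of order $q^3$. Each contains $\SL_2(\ell)$, and has multiplier of order prime to $\ell$. So parts (i) and (ii) of Lemma~\ref{l: criteria} contradict each other. The same holds for $\Mat_{11}$ with $\ell=3$, since this group contains $3^2{:}Q_8$ and $\SL_2(3)$ and has trivial multiplier.

Next let $S$ be $\J_1$, or one of the classical groups in \eqref{e: list} with $q$ even. The multiplier has odd order. There is an elementary abelian subgroup of order $8$, except in $\PSU_3(4)$, where the centre of a Sylow $2$-subgroup is rich. So $2\in\pi$. On the other hand we have
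\begin{align*}
C_{(q-1)/(3,q-1)}\times\SL_2(q)&\le\PSL_3(q), & \SL_2(q)\times\SL_2(q)&\le\PSp_4(q),\\
C_{(q+1)/(3,q+1)}\times\SL_2(q)&\le\PSU_3(q), & C_3\times D_{10}&\le\J_1.
\end{align*}
The cyclic factors are non-trivial, and $\SL_2(q)$ contains dihedral groups of orders $2(q-1)$ and $2(q+1)$. So Lemma~\ref{l: criteria}(iii) gives $2\notin\pi$, a contradiction.

The group ${}^2G_2(q)$ has trivial multiplier and contains an elementary abelian group of order $27$, so $3\in\pi$. The normalizer of a four-group has the form $(2^2\times D_{(q+1)/2}){:}3$, so $\pi=\{2\}$ by Lemma~\ref{l: criteria}(iv). Again we have a contradiction.

The groups $\Alt_8$ and $\J_3$ contain $C_3\times\Alt_5$, and hence both $C_3\times D_{10}$ and $C_3\times\Alt_4$. They are excluded by parts (iii) and (iv) of Lemma~\ref{l: criteria}.

\subsection{The group $\Mat_{22}$}

This group contains $\Alt_7$, and has one class of elements of order $3$. In $\Alt_7$ let $x=(1\,2\,3)$, $x'=(4\,5\,6)$ and $E=\gen{x,x'}$. Let $A$ and $A'$ be the four-groups acting regularly on $\{4,5,6,7\}$ and $\{1,2,3,7\}$ respectively. The group $\gen{A,A'}$ is transitive and contains a $3$-cycle, so it is $\Alt_7$.

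By Lemma~\ref{l: criteria}(iv) we have $\pi=\{2\}$. By Lemmas~\ref{l: lift} and \ref{l: mixed}, each involution of $A$ centralizes $[V,x]$ or $C_V(x)$. These involutions are conjugate in the centralizer of $x$, and the pairs $(\gen x,A)$ and $(\gen{x'},A')$ are conjugate. So there are two cases.

Suppose first that $A$ centralizes $[V,x]$ and $A'$ centralizes $[V,x']$. Then $[V,x]\cap[V,x']$ is centralized by $\Alt_7$, and so it is zero. Hence $\gen{xx'}$ is not a kernel of $E$ on $V$. This is impossible, as all four subgroups of order $3$ in $E$ are conjugate in $S$.

So $A$ centralizes $C_V(x)$ and $A'$ centralizes $C_V(x')$. Extend scalars to $\overline{\F}_2$. If $M$ is a non-trivial composition factor of $V$ as an $\Alt_7$-module, then $C_M(E)$ is centralized by $\Alt_7$, and so is zero. The irreducible $2$-modular Brauer characters $\phi$ of $\Alt_7$ are as follows \cite{modular}.
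\[
\begin{array}{c|rrrrrr}
\phi(1)&1&4&4&6&14&20\\
\phi(x)&1&-2&-2&3&2&-4\\
\phi(xx')&1&1&1&0&-1&-1\\ \hline
\dim C_M(E)&1&0&0&2&2&0
\end{array}
\]
Thus $\phi(x)<\phi(xx')$ for every non-trivial composition factor, and there is at least one such factor. But $x$ and $xx'$ are conjugate in $S$. This contradiction completes the proof of Theorem~\ref{t: factors}(i).

\section{The number of non-abelian composition factors}\label{s: number}

\begin{prop}\label{p: commute}
Let $G$ be $\Gamma$-perfect, with a nilpotent normal subgroup $N$ such that $G/N=S_1\times S_2$ for simple groups $S_1,S_2$. Let $G_i$ be the last term of the derived series of the preimage of $S_i$. Then $[G_1,G_2]=1$.
\end{prop}
\begin{proof}
Chief factors of $G$ within $N$ are modules for $S_1\times S_2$. Since $G_i=G_i'$, if $G_i$ acts non-trivially on a normal subgroup $X\le N$, then $S_i$ acts faithfully on some chief factor within $X$. By Theorem~\ref{t: factors}(i), each $S_i$ contains a four-group and has one class of involutions.

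\smallskip
\emph{Step 1. Let $B$ be an abelian normal $p$-subgroup not centralized by $G_2$. Then there are non-commuting $2$-elements $y_1,y_2\in G_2$ with incomparable centralizers in $B$, and a $p'$-element $x$ commuting with both, whose image is a non-trivial element of $S_1$.}

If $p$ is odd, let $Y$ be a four-subgroup of $S_2$. If $p=2$, let $Y\le S_2$ be dihedral of order twice an odd prime; this exists by the Baer--Suzuki theorem. Choose a prime $r$ dividing $|S_1|$ but not $p|Y|$, and an $r$-element $x_0\in G_1\setminus N$. Apply Lemma~\ref{l: lift} in $\gen{x_0}G_2$. We obtain an $r$-element $x\in x_0N$ centralizing an $r'$-subgroup $\tilde Y$ which covers $Y$, and necessarily $\tilde Y\le G_2$.

If $p=2$, apply Lemma~\ref{l: dihedral}. If $p$ is odd, take $y_1,y_2$ in a Sylow $2$-subgroup of $\tilde Y$, mapping to generators of $Y$. The involutions of $Y$ are conjugate, so $Y$ has three kernels on some chief factor within $B$. Hence $y_1$, $y_2$ and $y_1y_2$ have pairwise incomparable centralizers in $B$, and $[y_1,y_2]\ne1$ by Lemma~\ref{l: fixed}(ii).

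\smallskip
\emph{Step 2. Each abelian normal $p$-subgroup $B$ is centralized by $G_1$ or by $G_2$.}

Suppose not, and take $x,y_1,y_2$ as in Step 1. Then $[M,x]\ne0$ for some chief factor $M$ within $B$. If $p=2$, then $x$ centralizes neither $C_B(y_i)$, by the $P\times Q$ lemma. The same is true if $p$ is odd, because an involution of $S_2$ cannot act as $-1$ on the $S_2$-module $[M,x]$. This contradicts Lemma~\ref{l: fixed}(i).

\smallskip
Now suppose that $K=[G_1,G_2]\ne1$. The three subgroups lemma, applied modulo $[K,G_i]$, shows that $K=[K,G_1]=[K,G_2]$. Call a normal subgroup $X\le N$ of $G$ \emph{mixed} if $[X,G_1,G_2]\ne1$ or $[X,G_2,G_1]\ne1$. Thus $K$ is mixed, and a product of unmixed normal subgroups is unmixed.

Let $W$ be a minimal mixed subgroup, say with $[W,G_1,G_2]\ne1$. Then $W$ is a $p$-group for some $p$, and $W=[W,G_1]\le G_1$. There is a unique largest normal subgroup $W_0$ of $G$ properly contained in $W$. It is unmixed, so $K$ centralizes it. Put $V=W/W_0$.

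\smallskip
\emph{Step 3. We have $W=[W,G_2]$.}

Otherwise $B=[W,G_2]$ is unmixed, and $B=[B,G_2]\ne1$. So $G_1$ centralizes $B$, and $B\le Z(W)$. Take $x,y_1,y_2$ as in Step 1. The $p'$-element $x$ centralizes every chief factor within $B$, and so centralizes $B$. By the three subgroups lemma, $y_1$ and $y_2$ centralize $[W,x]$. Since $x$ acts non-trivially on $V$, some $c\in[W,x]$ does not commute with $x$. Choose $v\in C_B(y_1)\setminus C_B(y_2)$ and $w\in C_B(y_2)\setminus C_B(y_1)$. Then $x,y_1,vc,wc,y_2$ is a hole.

\smallskip
\emph{Step 4. The final contradiction.}

We now have $W\le G_2$, so $W=[W,G_1]\le K$ and $W_0\le Z(W)$. The situation is symmetric in $G_1$ and $G_2$. By Step 2, $W$ is non-abelian, so $W_0=Z(W)$, and we may assume that $G_1$ centralizes $W_0$.

The group $S_1\times S_2$ acts faithfully and irreducibly on $V$, and does not embed in any $\GL_2(k)$. So Lemma~\ref{l: forms} shows that $G_2$ does not centralize $W_0$. Applied to $G_1$, the same lemma shows that $p=2$, that $S_1\cong\SL_2(2^a)$, and that $V$ is a sum of natural modules for $S_1$.

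Let $P$ be a Sylow $2$-subgroup of $S_1$, and let $A$ be the preimage of $C_V(P)$ in $W$. We have $C_V(P)=[V,P]$, and the commutator map on $V$ is $S_1$-invariant, so $A$ is abelian. Take an element of odd prime order in $N_{S_1}(P)$ and an involution in $S_2$. Lift them to commuting elements $x$, of odd order, and $t$, of $2$-power order. Both normalize $A$.

Now $x$ centralizes $W_0$ and has no non-zero fixed vector on $V$, so $C_A(x)=W_0$ and $[A,x]\cong C_V(P)$. The element $t$ acts non-trivially on $W_0$. It also acts non-trivially on $C_V(P)$, because this space generates $V$ as an $S_1$-module. This contradicts Lemma~\ref{l: mixed}.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{t: factors}(ii)]
Let $G$ be $\Gamma$-perfect with at least three non-abelian composition factors, and let $R$ be its soluble radical. The groups in Theorem~\ref{t: factors}(i) have soluble outer automorphism groups, so the socle of $G/R$ has at least three simple direct factors $S_1,S_2,S_3$. Take a subgroup of least order mapping onto $S_1\times S_2\times S_3$. The kernel is its Frattini subgroup, and so is nilpotent. Proposition~\ref{p: commute} now gives three non-abelian subgroups which centralize one another, contrary to Lemma~\ref{l: products}(i).
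\end{proof}

\section{Soluble groups}\label{s: soluble}

\subsection{A hole of length nine}

Here we need one further construction. Its conclusion concerns only the quotient $G/C_G(V)$, but the proof has to take account of the structure of $C_G(V)$.

\begin{prop}\label{p: nine}
Let $G$ be $\Gamma$-perfect, let $V$ be an abelian normal $p$-subgroup, and put $H=G/C_G(V)$. Let $\bar T\le H$ be an $s$-group with $\Phi(\bar T)\le Z(\bar T)$, where $s\ne p$. Let $y\in H$ have order prime to $s$ and satisfy $[\bar T,y]=\bar T$. Let $\bar h\in H$ be an $s$-element centralizing $\bar T$ and $y$. Then $C_V(y)$ is centralized by $\bar h$ or by $\bar T$.
\end{prop}
\begin{proof}
Suppose not. Let $T_0$ be a Sylow $s$-subgroup of the preimage of $\bar T\gen{\bar h}$. By the Frattini argument we may replace $y$ by a lift which normalizes $T_0$ and has order prime to $s$. Then $T=[T_0,y]$ maps onto $\bar T$. Call $h\in C_{T_0}(y)$ \emph{admissible} if its image centralizes $\bar T$, and $h$ does not centralize $C_V(y)$. By coprime action, $\bar h$ has an admissible lift.

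\smallskip
\emph{Step 1. A minimal configuration.}

The group $T=[T,y]$ does not normalize $C_V(y)$, since it would then centralize it. So $C_V(y^u)\ne C_V(y)$ for some $u\in T$. The elements $y$ and $y^u=y[y,u]$ do not commute, since $[y,u]$ is a non-trivial $s$-element. Lemma~\ref{l: fixed}(i) therefore shows that no admissible element centralizes $T$.

Choose an admissible $h$, and a subgroup $P=[P,y]$ of $T$ normalized but not centralized by $h$, so that $|P|$ is as small as possible. Put
\[
P^*=P\gen h,\qquad F=\Phi(P^*)\gen h.
\]
Then $P^*/F$ is a non-trivial elementary abelian group on which $y$ has no non-trivial fixed point. No proper subgroup of $P^*$ that contains $h$ covers $P^*/F$.

If $X/F$ is a proper $y$-invariant subgroup of $P^*/F$, then $[X,y]$ is a proper subgroup of $P$ which is normalized by $h$ and covers $X/F$. By minimality $h$ centralizes it. As $C_{P^*}(h)$ does not cover $P^*/F$, Maschke's theorem shows that $y$ acts irreducibly on $P^*/F$. Hence
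\begin{equation}\label{e: inF}
\text{every proper $y$-invariant subgroup of $P^*$ containing $h$ lies in $F$.}
\end{equation}
In particular $C_{P^*}(h)$ and $C_{P^*}(y)$ lie in $F$.

\smallskip
\emph{Step 2. The $P$-conjugates of $h$ commute with one another.}

Since $\Phi(\bar T)\le Z(\bar T)$, the image of $F$ in $H$ centralizes $\bar T$. So the admissible elements of $C_F(y)$ are those outside a proper subgroup, and they generate $C_F(y)$. They normalize $[F,y]$, which is a proper subgroup of $P$, and so by minimality they centralize it. Put $Z=Z(F)$, $D=C_F(y)Z$ and $E=[F,y]Z$. Then $F=DE$, and $D$ and $E$ are each other's centralizers in $F$.

We claim that $P$ normalizes $D$. If $D$ or $E$ is abelian, then $D$ is $Z$ or $F$, and the claim holds. So assume that neither is abelian. By Lemma~\ref{l: products}(ii), we have $C_F(\Sigma)=C_D(\Sigma)C_E(\Sigma)$ for every subset $\Sigma$ of $F$. The same is true with $D^u,E^u$ in place of $D,E$, for any $u\in P$. It follows that in the array
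\[
\begin{matrix} D\cap D^u & D\cap E^u\\ E\cap D^u & E\cap E^u\end{matrix}
\]
the products of the rows are $D$ and $E$, and the products of the columns are $D^u$ and $E^u$. The four entries centralize one another and generate $F$, so any abelian entry equals $Z$. By Lemma~\ref{l: products}(i), at most two entries are non-abelian. Hence $\{D^u,E^u\}=\{D,E\}$. As $y$ normalizes both $D$ and $E$, so does $P=[P,y]$. This proves the claim.

Since $y$ centralizes $D/Z$, so does $P$. Thus all $P$-conjugates of $h$ lie in $hZ$, and they commute.

\smallskip
\emph{Step 3. The hole.}

We have $|P^*:F|\ge3$. Choose $u_1,u_2,u_3\in P$ in distinct cosets of $F$, and put $h_i=h^{u_i}$ and $y_i=y^{u_i}$. If $u\in P\setminus F$ then $[y,u]\notin F$, so $y^u$ commutes with neither $h$ nor $y$. Hence, for $i\ne j$, the commutators $[y_i,h_j]$ and $[y_i,y_j]$ are non-trivial. They are $s$-elements, so they remain non-trivial modulo $V$.

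Each $h_i$ acts on $V$ as $h$ does. Put $U=[V,h]$ and $U_i=C_U(y_i)$. No non-trivial element of $U$ commutes with any $h_i$. The $U_i$ are the conjugates of $C_U(y)$ by the $u_i$, and they are non-trivial because $h$ is admissible.

If $P$ normalizes $C_U(y)$, then $v,y_1,h_1,h_2,y_2$ is a hole for any $v\ne1$ in $C_U(y)$. Otherwise the $U_i$ are distinct, by \eqref{e: inF}. Choose
\[
v\in U_1\setminus(U_2\cup U_3),\qquad w\in U_3\setminus(U_1\cup U_2),\qquad 1\ne a\in U_2,
\]
and consider the cycle
\[
v,\ y_1,\ h_1,\ h_2,\ y_2,\ h_2^a,\ h_3^a,\ y_3^a,\ w.
\]
Consecutive terms commute, since $y_2=y_2^a$. No $h_i$ commutes with any $h_j^a=h_j[h_j,a]$, because $1\ne[h_j,a]\in U$. The other non-consecutive pairs fail to commute either by the choice of $v$ and $w$, or already modulo $V$. So the cycle is a hole.
\end{proof}

\subsection{Reduction to a linear group}

For a soluble group $X\ne1$, let $X=\lambda_0(X)>\lambda_1(X)>\cdots$ be its lower nilpotent series, and let $\lambda(X)$ be the last non-trivial term. The next lemma is a form of the Hall--Higman reduction \cite{hh}; its repeated use is modelled on the towers of \cite{turull}.

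\begin{lem}\label{l: descent}
Let $X$ be soluble of Fitting height $n\ge2$. There are a prime $p$, a $p$-subgroup $P\ne1$ of $\lambda(X)$, a subgroup $M\le N_X(P)$, and a normal $p'$-subgroup $Y$ of $M$, such that the following hold.
\begin{enumerate}
\item $P=[P,Y]$, and $P'=\Phi(P)=C_P(Y)$ is the unique maximal $M$-invariant subgroup of $P$.
\item $P'$ is elementary abelian, and equals $Z(P)$ if $P$ is non-abelian. If $p$ is odd then $P$ has exponent $p$.
\item The group $\bar M$ induced by $M$ on $P/P'$ has Fitting height $n-1$, and $\lambda(\bar M)$ is the image of $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $p$ with $P_1=O_p(\lambda(X))\ne1$. Let $Y$ be a Hall $p'$-subgroup of $\lambda_{n-2}(X)$, and put $M=N_X(Y)$. Then $YP_1=Y\lambda(X)$ is normal in $X$, so $X=MP_1$. As $[P_1,\lambda_{n-2}(X)]=P_1$, the group $Y$ does not centralize $P_1$. Let $P$ be a minimal $M$-invariant subgroup of $P_1$ not centralized by $Y$.

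Then $P=[P,Y]$, so $C_P(Y)\le P'\le\Phi(P)$. Every proper $M$-invariant subgroup of $P$ lies in $C_P(Y)$, and (i) follows. Since $Y$ centralizes $\Phi(P)$, so does $[P,Y]=P$. This gives the first statement in (ii). For odd $p$, the $p$-th power map is a $Y$-equivariant homomorphism $P\to P'$, and so it is trivial.

Finally, $O_p(M)$ acts trivially on $P/P'$, so $\bar M$ is a quotient of $M/(M\cap P_1)\cong X/P_1$. The image of $\lambda(X)$ in $\bar M$ is trivial, because $O_{p'}(\lambda(X))$ centralizes $P$. So the image of $\lambda_{n-2}(X)$ is a nilpotent normal subgroup of $\bar M$. It is therefore a $p'$-group, and equals the image of $Y$, which is non-trivial.
\end{proof}

For the rest of this section, suppose that $G$ is a soluble $\Gamma$-perfect group of Fitting height at least $5$. Apply Lemma~\ref{l: descent} to $G$, obtaining a $p$-group $W$ and subgroups $M_0$ and $Y_0$. Apply it again to the group induced by $M_0$ on $W/W'$, obtaining an $s$-group $R$ and subgroups $M$ and $Y$. Then $R$ lies in the image of $Y_0$, so $s\ne p$. The group $L$ induced by $M$ on $R/R'$ has Fitting height at least $3$.

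We record that
\begin{equation}\label{e: three}
\begin{gathered}
\text{a subgroup of index $s$ or $4$ in $R$ which contains $R'$}\\
\text{has at least three $M$-conjugates.}
\end{gathered}
\end{equation}
Indeed its conjugates intersect in $R'$, so otherwise $L$ would embed in $\GL_1(s)\wr C_2$ or $\GL_2(2)\wr C_2$. These groups have Fitting height at most $2$.

\begin{lem}
The group $W$ is abelian.
\end{lem}
\begin{proof}
Suppose not. Apply Lemma~\ref{l: forms} to the preimage of $R$ in $Y_0$. Up to duality, $R$ has at most two irreducible constituents on $W/W'$, and they have dimension at most $2$ over their endomorphism fields. If $R$ is abelian, the kernel of a non-trivial constituent contradicts \eqref{e: three}. Otherwise $R'$ acts non-trivially on some constituent, which has dimension $2$. Then $s=2$, and the elements of $R$ acting on it as scalars form a subgroup of index $4$. This again contradicts \eqref{e: three}.
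\end{proof}

Let $V$ be a minimal $RM$-submodule of $[W,R]$, and replace $G$ by the preimage of $RM$ in $WM_0$. The kernel of $RM$ on $V$ meets $R$ inside $R'$, and so it centralizes $R/R'$. We may therefore replace $R$, $M$ and $Y$ by their images in $H=G/C_G(V)$, without changing $L$ or affecting (i)--(iii) of Lemma~\ref{l: descent}. Thus $H=RM$ acts faithfully and irreducibly on $V$, and $R\trianglelefteq H$.

Let $Q$ be a non-trivial Sylow subgroup of $\lambda(L)$, for the prime $t$ say; then $t\ne s$. As $L$ has Fitting height at least $3$, we have $[Q,\lambda_1(L)]=Q$, so $L/C_L(Q)$ is not nilpotent. Hence $Q$ is not cyclic. Moreover either $Q$ contains $C_t\times C_t$, or else $Q\cong Q_8$ and $L$ induces an automorphism of order $3$ on it.

\begin{lem}\label{l: centralizer}
Let $A$ be an elementary abelian normal $s$-subgroup of $H$ with at least three kernels on $V$. Then $C_H(A)$ is an $s$-group.
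\end{lem}
\begin{proof}
Let $B_1,B_2,B_3$ be kernels. Suppose that $C=C_H(A)$ has a non-trivial Sylow $r$-subgroup $P$, where $r\ne s$. The normal closure of $P$ in $C$ is normal in $H$, and so has no non-zero fixed vector. Each $C_V(B_i)$ is $C$-invariant, so $P$ acts non-trivially on each. Hence some $x\in P$ centralizes neither $C_V(B_1)$ nor $C_V(B_2)$. This contradicts Lemmas~\ref{l: kernels} and \ref{l: quotient}(i).
\end{proof}

\subsection{The case that $R$ is non-abelian}

Suppose that $R'\ne1$. Since $Y$ centralizes $R'$, Lemma~\ref{l: centralizer} shows that $R'$ has at most two kernels. So $V=V_1$ or $V=V_1\oplus V_2$, where the $V_i$ are the fixed spaces of the kernels. These spaces are $RY$-invariant, and $H$ permutes them transitively. Put
\[
R_i=\{u\in R : [u,R]\text{ centralizes }V_i\}.
\]
The $R_i$ intersect in $R'$, and $R/R_i$ is a non-degenerate symplectic space over $\F_s$. If $s=2$, its dimension is at least $4$, by \eqref{e: three}.

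\begin{lem}\label{l: faithful}
Every $y\in Y$ of prime order acts non-trivially on $R/R_1$.
\end{lem}
\begin{proof}
Suppose not. If $R_1=R'$, then $y$ centralizes $R$. In this case put $C=R$, and renumber the $V_i$ so that $y$ acts non-trivially on $V_1$. If $R_1\ne R'$, then $V=V_1\oplus V_2$ and $R=R_1R_2$. In this case put $C=R_2$. In both cases $C/R'\cong R/R_1$, and $y$ centralizes $C$.

There are $u,u'\in C$ whose $s$-th powers centralize $V_1$, but whose commutator does not. This is clear for odd $s$. For $s=2$, squaring modulo $C_{R'}(V_1)$ defines a non-degenerate quadratic form on $C/R'$, and we take a hyperbolic pair. The spaces $C_{V_1}(u)$ and $C_{V_1}(u')$ are incomparable, and each generates $V_1$ as a $\gen{u,u'}$-module. By Lemma~\ref{l: quotient}(ii), $y$ centralizes one of them, and so it centralizes $V_1$. Hence $C=R_2$, and $y$ acts non-trivially on $V_2$.

The group induced by $R_2$ on $V_2$ is abelian, and it has exponent $s$. (For $s=2$, squaring modulo $C_{R'}(V_2)$ is a $Y$-invariant homomorphism on $R_2/R'$, and so is trivial.) Choose a homogeneous component $U$ of $V_2$ for $R_2$ on which $y$ acts non-trivially. The groups $R_2$ and $C_{R'}(V_1)$ induce the same group of order $s$ on $U$. So after multiplying $u$ and $u'$ by elements of $C_{R'}(V_1)$, we may assume that both centralize $U$. Now $y$ centralizes neither $C_V(u)$ nor $C_V(u')$, contrary to Lemma~\ref{l: quotient}(ii).
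\end{proof}

Let $y\in Y$ have prime order. By the three subgroups lemma, $R$ is a central product of $[R,y]$ and $C_R(y)$. By Lemma~\ref{l: faithful}, it follows that $[R,y]'$ contains an element $h$ acting non-trivially on $V_1$. This element has no non-zero fixed vector in $V_1$. Proposition~\ref{p: nine}, with $\bar T=[R,y]$ and $\bar h=h$, therefore gives $C_{V_1}(y)=0$.

So $Y$ acts fixed-point-freely on $V_1$, and its Sylow subgroups are cyclic or generalized quaternion. As $Q$ is not cyclic, we have $t=2$, and $s$ is odd. An involution of $Y$ acts as $-1$ on $V_1$. By Lemma~\ref{l: faithful} it also inverts an element of $R\setminus R_1$, and this element has odd order and acts non-trivially on $V_1$. This is a contradiction.

\subsection{The case that $R$ is abelian}

By \eqref{e: three}, $R$ has at least three kernels on $V$. So $C_H(R)$ is an $s$-group, by Lemma~\ref{l: centralizer}, and $L=H/C_H(R)$. In particular $s'$-subgroups of $L$ lift isomorphically to $H$. We identify $Q$ with the Sylow $t$-subgroup of $Y$.

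Extending scalars does not affect inclusions between fixed spaces. We therefore write $V\otimes\overline{\F}_p=\bigoplus V_\chi$, where $\chi$ runs over the \emph{weights}, that is, the linear characters of $R$ which occur. These are non-trivial and generate the dual group $R^*$. The group $H$ is transitive on the subgroups $\gen\chi$.

Suppose that $v\in V_\chi$ is non-zero, and that $\chi$ has trivial stabilizer in $\gen e$, where $e\in H$. Then
\[
v_e=\sum_{g\in\gen e}v^g
\]
is fixed by $e$, and has $\chi$-component $v$. Moreover,
\begin{equation}\label{e: moves}
\begin{gathered}
\text{if $x$ commutes with $e$ and has order prime to that of $e$,}\\
\text{and $x$ moves $v$, then $x$ moves $v_e$.}
\end{gathered}
\end{equation}
This is clear if $x$ fixes $\chi$. Otherwise $\chi^x$ lies outside the $\gen e$-orbit of $\chi$, because $x$ is a power of $xg^{-1}$ for each $g\in\gen e$.

\begin{lem}
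The group $Q$ is not isomorphic to $Q_8$.
\end{lem}
\begin{proof}
Suppose that $Q=\gen{i,j}\cong Q_8$, with involution $z$. Then $z$ is central in $L$, so it inverts $R$. Hence $Q$ acts semiregularly on the weights. Let $y\in M$ be a $3$-element inducing an automorphism of order $3$ on $Q$.

If $y^3\ne1$, then $y^3$ moves some $v\in V_\chi$. The vector $v_i$ is moved by $j$, the vector $v_j$ is moved by $i$, and both are moved by $y^3$, by \eqref{e: moves}. This contradicts Lemma~\ref{l: quotient}(ii). So $y$ has order $3$.

Now $y$ moves some weight, and so $\gen{yz}\cong C_6$ has a regular orbit on the weights. Hence $z$ centralizes neither $C_V(y)$ nor $[V,y]$. If $p=2$, this contradicts Lemmas~\ref{l: lift} and \ref{l: mixed}. If $p$ is odd, it contradicts Proposition~\ref{p: nine} with $\bar T=Q$ and $\bar h=z$.
\end{proof}

So $Q$ contains $C_t\times C_t$. Let $g\in H$ have prime order different from $s$. Then $g$ moves some weight $\chi$, and $\chi$ is non-trivial on $[R,g]$. The vectors $v_g$ show that $[R,g]$ does not centralize $C_V(g)$. By Proposition~\ref{p: nine}, $C_R(g)$ centralizes $C_V(g)$. Therefore
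\begin{equation}\label{e: pure}
\begin{gathered}
\text{if a weight $\chi$ is non-trivial on $C_R(g)$, then $g$ fixes $\chi$,}\\
\text{and $g$ has no non-zero fixed vector in $V_\chi$.}
\end{gathered}
\end{equation}

\begin{lem}
There are decompositions $R=A_1\times\cdots\times A_m$ and $V=V_1\oplus\cdots\oplus V_m$, preserved by $H$, such that $|A_i|=s$ and $V_i=[V,A_i]$.
\end{lem}
\begin{proof}
Some $g\in Q$ of order $t$ has $C_R(g)\ne1$. By \eqref{e: pure}, each weight lies in one of the two summands of $R^*=C_{R^*}(g)\oplus[R^*,g]$. The weights moved by $g$ are trivial on $C_R(g)$, so $g$ acts non-trivially on the fixed space of $C_R(g)$. By Lemmas~\ref{l: kernels} and \ref{l: quotient}(i), $C_R(g)$ has at most two kernels. In other words, at most two of the subgroups $\gen\chi$ lie in $C_{R^*}(g)$.

It follows that one of the subgroups $\gen\chi$ is not contained in the span of the others. By transitivity this holds for all of them, so $R^*$ is their direct sum. Now take the dual decomposition of $R$.
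\end{proof}

Let $D$ be the subgroup of $L$ normalizing every $A_i$. It is abelian of exponent dividing $s-1$. Every element $g\in L$ of prime order different from $s$ lies in $D$. For if $g$ moved $A_i$, then it would move the weights of $V_i$, and these would be non-trivial on $C_R(g)$, contrary to \eqref{e: pure}. In particular $t$ divides $s-1$, and the elements of $L$ of order dividing $t$ form a non-cyclic elementary abelian normal subgroup $E$.

Identify $E$ with any isomorphic lift to $H$, and put $E_i=C_E(A_i)$. This subgroup has index at most $t$, and it acts fixed-point-freely on $V_i$, by \eqref{e: pure}. Hence $t\ne p$, $|E_i|=t$ and $|E|=t^2$. Each $e\in E\setminus E_i$ moves every weight of $V_i$. So $e$ has a non-zero fixed vector in $V_i$, and this vector is not fixed by $E$. Since the $E_i$ intersect trivially, all $t+1$ subgroups of order $t$ in $E$ are kernels on $V$.

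We claim that $C_L(E)$ is a $t$-group. Suppose that it contains an element of prime order $r\ne t$. By Lemma~\ref{l: lift}, we may lift this to an $r$-element $x\in H$ centralizing a lift of $E$. Now $x$ moves a weight of some $V_i$. By \eqref{e: moves}, $x$ does not centralize $C_V(e)$ for any $e\in E\setminus E_i$. These elements generate $t\ge2$ different kernels, contrary to Lemma~\ref{l: quotient}(i). This proves the claim.

So $D$ is a $t$-group, and $L$ is an $\{s,t\}$-group. As $L$ has Fitting height at least $3$, the subgroup $L/C_L(E)$ of $\GL_2(t)$ is not nilpotent, and its order is divisible by $s$. But $s>t$, so $s$ divides $t+1$. Hence $t=2$, $s=3$ and $L/C_L(E)\cong\Sym_3$.

Let $\gen c$ be a Sylow $3$-subgroup of $L$. By the Frattini argument, $N_L(\gen c)$ covers $L/C_L(E)$. Its intersection with $C_L(E)$ is a $2$-group centralizing $c$. This intersection is trivial, because all involutions of $L$ lie in $E$ and $C_E(c)=1$. So $N_L(\gen c)\cong\Sym_3$, and this group contains an involution outside $E$. This last contradiction proves the bound in Theorem~\ref{t: soluble}.

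\begin{proof}[Proof of Corollary~\ref{c: structure}]
Let $F_1\le\cdots\le F_4$ be the terms of the upper Fitting series of the soluble radical of $G$. By Theorem~\ref{t: soluble}, $F_4$ is the whole radical. Let $E/F_4$ be the socle of $G/F_4$. It has trivial centralizer in $G/F_4$, and the result follows from Theorem~\ref{t: factors}.
\end{proof}

\section{Examples and improvements}\label{s: examples}

\subsection{The bounds are attained}

Every non-central element of $\SL_2(q)$ has abelian centralizer. So in $\SL_2(q)\times\SL_2(q')$, an element with both coordinates non-central is a simplicial vertex. The remaining vertices induce the join of two disjoint unions of complete graphs, which is perfect. For $q,q'\ge4$ we obtain a $\Gamma$-perfect group with two non-abelian composition factors.

The binary octahedral group $B\le\SL_2(7)$, of order $48$, acts fixed-point-freely on $\F_7^2$. The Frobenius group $7^2{:}B$ has Fitting height $4$. Its commuting graph is the disjoint union of a complete graph and $49$ copies of the commuting graph on $B\setminus\{1\}$. In the latter graph, every vertex other than the central involution is simplicial. So $7^2{:}B$ is $\Gamma$-perfect. This completes the proofs of Theorems~\ref{t: factors} and \ref{t: soluble}.

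\subsection{Quotients}

The construction below uses the wreath product embedding of Kaloujnine and Krasner.

\begin{proof}[Proof of Proposition~\ref{p: universal}]
For each subgroup $E\cong C_p\times C_p$ of $H$, for any prime $p$, choose a non-abelian group $\tilde E$ of order $p^3$ with central quotient $E$. Put $n=|H:E|$, and take the monomial embedding $H\to E\wr\Sym_n$. The preimage $H_E$ of $H$ in $\tilde E\wr\Sym_n$ is an extension of an abelian group by $H$. The coordinate at the trivial coset maps the preimage of $E$ in $H_E$ to $\tilde E$, compatibly with the projections to $E$. So no abelian subgroup of $H_E$ covers $E$.

Let $G$ be the fibre product over $H$ of $M\rtimes H$ and all the groups $H_E$. Then $G$ maps onto $M\rtimes H$, and the kernel $A$ of $G\to H$ is abelian. The image in $H$ of an abelian subgroup of $G$ contains no $C_p\times C_p$, so it is cyclic of prime power order.

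Given a non-empty set of vertices of $\Gamma(G)$, choose one, $g$, whose image in $H$ has the greatest order. Its neighbours in the set lie in $A\gen g$, and hence in the abelian group $C_A(g)\gen g$. So $g$ is simplicial in the induced subgraph, and $\Gamma(G)$ is perfect.
\end{proof}

If $H$ acts faithfully on $M$, then $C_G(A)=A$, and so $G$ has no components. We may take $H$ to be $\PSL_3(4)$, $\Sz(8)$ or $\Sz(32)$.

For $\PSL_2(q)$ we can use $\GL_2(\F_q[\varepsilon])$, where $\varepsilon^2=0$. The matrices which are scalar modulo $\varepsilon$ form a self-centralizing abelian normal subgroup, and every other element has abelian centralizer. So this group is $\Gamma$-perfect and has no components.

\subsection{What remains}

Our results do not amount to a list of the $\Gamma$-perfect groups, and Proposition~\ref{p: universal} suggests that no explicit list should be expected. Two finer problems seem more tractable. One is to determine which groups occur as $G/F(G)$ for a $\Gamma$-perfect group $G$. The other is to decide whether $\Alt_7$, or $\Sz(q)$ with $q>32$, can be a composition factor of a $\Gamma$-perfect group with no components.

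\end{document}
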